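\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F_2}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\one}{\langle 1\rangle}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm U}
\newcommand{\cX}{\mathcal X}

\begin{document}

\title[The level and the Witt ring]{The level and the Witt ring of a commutative ring: the possible characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

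\begin{abstract}
By a theorem of Pfister, the Witt ring of a field of finite level $s$ has characteristic $2s$. We determine all the pairs (level, characteristic of the Witt ring) that occur for commutative rings in which $2$ is invertible. In particular the characteristic does not bound the level: every integer $n\ge 2$ is the level of a smooth real affine domain whose Witt ring is killed by $4$. The proof uses the transfer for compact Lie groups and the Segal conjecture to carry an Euler class from an orbit space to a Borel construction.
\end{abstract}
\maketitle

\centerline{\bf Table of contents}
\vskip .2cm
1. Introduction

2. Skew involutions and the restrictions on the characteristic

3. The transfer and the cohomology of orbit spaces

4. Euler classes on the Borel construction

5. Spaces of complex structures

6. Construction of the rings

7. Appendix: The generic ring of a given level

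\section{Introduction}

A small example shows what is at issue. The \emph{level} $s(A)$ of a commutative ring $A$ is the least $n$ such that $-1$ is a sum of $n$ squares in $A$. Let $c(A)$ denote the characteristic of the Witt ring $W(A)$, that is, the additive order of the form $\one$. For a field of finite level and of characteristic different from $2$, Pfister \cite{Pf65}, \cite{Pf66} proved that $s$ is a power of $2$ and that $c=2s$. Now consider the rings
\begin{equation}\label{Bn}
B_n=\R[x_1,\dots,x_n]/(1+x_1^2+\dots+x_n^2).
\end{equation}
Dai, Lam and Peng \cite{DLP} deduced from the Borsuk--Ulam theorem that $s(B_n)=n$. Over $B_3$, multiplication by the quaternion $x_1i+x_2j+x_3k$ is a skew-symmetric $4\times4$ matrix with square $1$. Its two eigenmodules are totally isotropic, so that $4\one$ is hyperbolic. Thus $B_3$ has $c=4$ and level $3$, whereas a field with $c=4$ has level $2$.

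One cannot go much further in this way. If $d\one$ is hyperbolic over $A$, then it represents $-1$, and so $s(A)\le d$. But the equation $d\one=0$ in $W(A)$ says only that $d\one$ becomes hyperbolic after some unspecified number of hyperbolic planes is added. Over a field these planes can be cancelled. Over a general ring the equation still forces the level to be finite, since a ring of infinite level maps to a real closed field. \emph{The problem solved in this paper} is whether it forces any bound on the level and, more precisely, which pairs $(s(A),c(A))$ occur.

Here is what is known to us. Dai and Lam \cite{DL} developed the comparison between levels of rings and levels of spaces with involution. Mah\'e \cite{Ma} bounded the level of a real affine algebra without real points in terms of its dimension. Karoubi, Schlichting and Weibel \cite{KSW} compared Witt groups of real varieties with topological $K$-theory, and Xie \cite{Xie} computed Witt groups of real anisotropic quadrics; for quadrics the characteristic grows exponentially with the level. The opposite phenomenon, a fixed characteristic with arbitrarily large level, does not seem to have been treated, nor do we know of a printed conjecture about it.

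\vskip .2cm
\noindent{\bf Standing conventions.}
\begin{enumerate}
\item Rings are commutative and nonzero, and $2$ is invertible in them.
\item A \emph{form} is a finitely generated projective module with a nonsingular symmetric bilinear form. The hyperbolic form on $Q\oplus Q^*$ is denoted $H(Q)$. A form $M$ is zero in $W(A)$ if and only if $M\perp H(Q)$ is hyperbolic for some $Q$.
\item Homology and cohomology have coefficients in $\F$.
\end{enumerate}

\begin{definition}
For $n\ge1$, let $\varphi(n)$ be the number of integers $i$ with $1\le i\le n$ and $i\equiv 0,1,2$ or $4 \pmod 8$. The values of $2^{\varphi(n)}$ for $n=1,\dots,8$ are $2,4,4,8,8,8,8,16$.
\end{definition}

Our main result is the following complete answer.

\begin{theorem}\label{main}
Let $n$ and $c$ be positive integers. There is a ring $A$ with $s(A)=n$ and $c(A)=c$ if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
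\item $n=1$ and $c=2$;
\item $n\ge2$, and $c$ is a power of $2$ with $4\le c\le 2^{\varphi(n)}$.
\end{enumerate}
In case {\rm(ii)} one may take $A$ to be a smooth, geometrically integral $\R$-algebra of finite type.
\end{theorem}

\begin{corollary}\label{cor}
For every $k$ there is a smooth real affine domain $A$ with $4\,W(A)=0$ over which the form $k\one$ has no unimodular isotropic vector.
\end{corollary}

The lower bound for the level cannot be obtained in the usual way. Let $L$ be the real line bundle associated to the double covering of the complex points of $A$ over their quotient by conjugation. One has to show that $(n-1)L$ has no nowhere vanishing section. When $4W(A)=0$ the bundle $4L$ is stably trivial, so that, for instance, $w_1(L)^4=0$. We use instead the following principle, in which the Stiefel--Whitney class is required to be nonzero only on an orbit space.

\begin{theorem}[Euler classes on the Borel construction]\label{borel}
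Let $G$ be a compact Lie group acting smoothly on a closed manifold $Y$. Let $\zeta$ be a real vector bundle of rank $N\ge1$ over $Y/G$ with $w_N(\zeta)\ne0$. Then there exist a finite $2$-subgroup $P\subseteq G$ and a finite free $P$-CW complex $E$ such that the pullback of $\zeta$ to $E\times_PY$ has no nowhere vanishing section.
\end{theorem}

The class $w_N(\zeta)$ may well vanish on $E\times_PY$. What survives is the Euler class in stable cohomotopy. Obstructions beyond ordinary cohomology were applied to the levels of projective spaces by Pfister and Stolz \cite{PS}, \cite{St}, and the Segal conjecture was applied to Borsuk--Ulam theorems by Bartsch \cite{Ba}. Our passage from a compact group to its finite subgroups follows the pattern of Oliver's work on the Conner conjecture \cite{Ol76}, \cite{Ol82}.

Section 2 proves that the conditions in Theorem \ref{main} are necessary. Section 3 shows that the cohomology of an orbit space is detected on a finite $2$-subgroup, and section 4 deduces Theorem \ref{borel}. In section 5 we study the space of all ways of making $c\one$ stably hyperbolic. After dividing by the symmetries of the added hyperbolic summand, its stabilization maps become null-homotopic. Section 6 combines these results to construct the rings. The appendix computes $c(B_n)$.

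\section{Skew involutions and the restrictions on the characteristic}

\begin{definition}
A \emph{skew involution} of a form $(M,b)$ is an endomorphism $K$ with $K^2=1$ and $b(Kx,y)=-b(x,Ky)$.
\end{definition}

\begin{lemma}\label{skew}
A form is hyperbolic if and only if it has a skew involution. A form $M$ is zero in $W(A)$ if and only if $M\perp H(A^e)$ has a skew involution for some $e\ge0$.
\end{lemma}

\begin{proof}
A skew involution satisfies $b(Kx,Ky)=-b(x,y)$. Hence its eigenmodules for $+1$ and $-1$ are complementary and totally isotropic, and $b$ puts them in duality. Conversely $1\oplus(-1)$ is a skew involution of $H(Q)$. For the second statement, enlarge $Q$ to a free module.
\end{proof}

We use the Hurwitz--Radon theorem in its integral form (see \cite{GP}). For every $n$ there are square integer matrices $E_1,\dots,E_n$ of size $2^{\varphi(n)}$ such that
\begin{equation}\label{HR}
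E_i^{\,t}=-E_i,\qquad E_i^2=-1,\qquad E_iE_j=-E_jE_i\quad(i\neq j).
\end{equation}

\begin{proposition}\label{necessary}
Suppose that $s(A)=n<\infty$.
\begin{enumerate}[\rm(i)]
\item The integer $c(A)$ is even and divides $2^{\varphi(n)}$.
\item If $c(A)=2$, then $n=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $-1=a_1^2+\dots+a_n^2$. By \eqref{HR}, the matrix $\sum a_iE_i$ is a skew involution of $2^{\varphi(n)}\one$. Hence $c(A)$ divides $2^{\varphi(n)}$. It is even because hyperbolic forms have even rank.

(ii) Suppose that $2\one\perp H(A^e)\cong H(Q)$, so that $Q$ has constant rank $e+1$. For a projective module $Q'$ of constant rank $r$, the top exterior power of $H(Q')$ is $\det Q'\otimes(\det Q')^*\cong A$ with the form $\langle(-1)^r\rangle$. Therefore $\langle(-1)^e\rangle\cong\langle(-1)^{e+1}\rangle$, and $-1$ is a square.
\end{proof}

\section{The transfer and the cohomology of orbit spaces}

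We need three known results.

\begin{enumerate}[\rm(a)]
\item A closed smooth $G$-manifold, with $G$ a compact Lie group, is a finite $G$-CW complex \cite{Il}.
\item Let $N$ be a closed subgroup of $G$ and let $Y$ be a $G$-CW complex. There is a homomorphism $H^*(Y/N)\to H^*(Y/G)$ whose composite with the pullback $H^*(Y/G)\to H^*(Y/N)$ is multiplication by $\chi(G/N)$ on $H^*(Y/G)$ \cite{Ol82}, \cite{LMM}. This is the version for orbit spaces of the Becker--Gottlieb transfer \cite{BG}.
\item If $\Gamma$ is a finite $2$-group and $B$ is a finite dimensional $\F$-acyclic $\Gamma$-CW complex, then $B/\Gamma$ is $\F$-acyclic. This is a consequence of Smith theory \cite[Chapter III]{Br}.
\end{enumerate}

\begin{proposition}\label{detect}
Let $G$ be a compact Lie group acting smoothly on a closed manifold $Y$. There is a finite $2$-subgroup $P\subseteq G$ such that $H^*(Y/G)\to H^*(Y/P)$ is injective.
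\end{proposition}

\begin{proof}
Let $T$ be a maximal torus of $G$, and let $N\subseteq N_G(T)$ be the inverse image of a Sylow $2$-subgroup $\pi$ of $N_G(T)/T$. Since $\chi(G/N_G(T))=1$, the number $\chi(G/N)$ is odd. By (b), the map $H^*(Y/G)\to H^*(Y/N)$ is injective.

Let $T_\infty\subseteq T$ be the subgroup of elements of $2$-power order. The group $T/T_\infty$ is uniquely $2$-divisible, so that $H^2(\pi;T/T_\infty)=0$. Hence there is a subgroup $N_\infty\subseteq N$ which maps onto $\pi$ and meets $T$ in $T_\infty$. It is a countable, locally finite $2$-group. Write it as the union of finite subgroups $P_1\subseteq P_2\subseteq\cdots$, each of which maps onto $\pi$. We claim that for every finite $N$-CW complex $Z$ the map
\begin{equation}\label{colim}
\varinjlim_r H_*(Z/P_r)\longrightarrow H_*(Z/N)
\end{equation}
is an isomorphism.

Both sides of \eqref{colim} are homotopy invariant and have Mayer--Vietoris sequences for the attachment of an $N$-cell. It therefore suffices to treat an orbit $Z=N/S$. Put $S_0=S\cap T$. Then $\Gamma=S/S_0$ is a finite $2$-group, which acts smoothly on the right on
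\[
D_r=P_r\backslash N/S_0,\qquad\text{and}\qquad D_r/\Gamma=P_r\backslash N/S .
\]
Since $N=P_rT$, we may identify $D_r$ with the torus $T/C_r$, where $C_r=(P_r\cap T)S_0$. The maps $D_r\to D_{r'}$ are the quotient homomorphisms.

Every element of order $2$ in $T/C_r$ lifts to $T_\infty$. Indeed, a lift can be made to have finite order by multiplying it by an element of the identity component of $C_r$, and one then takes its $2$-primary part. It follows that, for $r'$ sufficiently large, $D_r\to D_{r'}$ kills the elements of order $2$. It then factors through the squaring map of $D_r$, and so it is zero on reduced homology with $\F$ coefficients.

The mapping telescope $B$ of the $D_r$ is therefore $\F$-acyclic. After equivariant cellular approximation it is a finite dimensional $\Gamma$-CW complex. By (c), its orbit space is $\F$-acyclic. That orbit space is the telescope of the spaces $D_r/\Gamma$. This proves \eqref{colim} for orbits, and hence in general.

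Now take $Z=Y$. The total homology of $Y/N$ is finite dimensional, so that $H_*(Y/P_r)\to H_*(Y/N)$ is surjective for some $r$. The subgroup $P=P_r$ has the required property.
\end{proof}

\section{Euler classes on the Borel construction}

\subsection{Equivariant stable cohomotopy}
Let $P$ be a finite $2$-group and let $X$ be a finite based $P$-CW complex. We write $\widetilde\pi_P^{\,m}(X)$ for the group of stable $P$-maps $X\to S^m$, where one stabilizes by all representations of $P$. It is a module over the Burnside ring $A(P)$, whose augmentation ideal we denote by $\mathfrak a$. We use the following facts.

\begin{enumerate}[\rm(a)]
\setcounter{enumi}{3}
\item Bredon cohomology with constant coefficients $\F$ is the functor $X\mapsto\widetilde H^*(X/P)$. It is represented by a genuine $P$-spectrum, because the constant coefficient system extends to a Mackey functor \cite{LMM}. There is thus a homomorphism
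\[
h:\widetilde\pi_P^{\,m}(X)\longrightarrow \widetilde H^m(X/P).
\]
It sends the class of a $P$-map $X\to S^m$ to the pullback of the generator of $\widetilde H^m(S^m)$ along the induced map $X/P\to S^m$.
\item (The Segal conjecture: Carlsson \cite{Ca}, in the form given in \cite{AHJM}.) Let $E^j$ be the $j$-skeleton of a model of $EP$ with finite skeleta. The projections $E^j_+\wedge X\to X$ induce an isomorphism
\[
\varprojlim_k\ \widetilde\pi_P^{\,m}(X)/\mathfrak a^k\,\widetilde\pi_P^{\,m}(X)\ \xrightarrow{\ \cong\ }\ \varprojlim_j\ \widetilde\pi_P^{\,m}(E^j_+\wedge X).
\]
\end{enumerate}

\begin{lemma}\label{survive}
Let $a\in\widetilde\pi_P^{\,m}(X)$ satisfy $h(a)\neq0$. Then $a$ has nonzero image in $\widetilde\pi_P^{\,m}(E^j_+\wedge X)$ for some $j$.
\end{lemma}

\begin{proof}
As $P$ is a $2$-group, $A(P)/2$ is a finite local ring, and the image of $\mathfrak a$ is its maximal ideal. Hence $\mathfrak a^k\subseteq2A(P)$ for some $k$. The element $a$ is not divisible by $2$, since $h(a)\ne0$. It therefore does not lie in $\mathfrak a^k\widetilde\pi_P^{\,m}(X)$, and (e) applies.
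\end{proof}

\subsection{Proof of Theorem \ref{borel}}
Choose $P$ as in Proposition \ref{detect}, and denote the pullback of $\zeta$ to $Y/P$ again by $\zeta$. Its class $w_N$ is still nonzero. Choose a vector bundle $\xi$ on $Y/P$ and a trivialization of $\xi\oplus\zeta$, of rank $m$ say. Let $q:Y\to Y/P$ be the projection.

The Thom space $X=\Th(q^*\xi)$ has the homotopy type of a finite based $P$-CW complex, and $X/P=\Th(\xi)$. The zero section of $\zeta$ and the trivialization give a $P$-map
\begin{equation}\label{euler}
a:\ X\longrightarrow\Th(q^*\xi\oplus q^*\zeta)\cong Y_+\wedge S^m\longrightarrow S^m .
\end{equation}
The class $h(a)\in\widetilde H^m(\Th(\xi))$ is the product of $w_N(\zeta)$ with the Thom class of $\xi$. It is nonzero by the Thom isomorphism. By Lemma \ref{survive}, there is a finite free $P$-CW complex $E=E^j$ such that the composite $E_+\wedge X\to X\to S^m$ is not $P$-equivariantly null-homotopic.

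Suppose that $\zeta$ had a nowhere vanishing section over $E\times_PY$. This is a nowhere vanishing $P$-equivariant section $\theta$ of the pullback of $q^*\zeta$ to $E\times Y$. Replace the zero section in \eqref{euler} by $t\theta$, for $0\le t\le\infty$. Since $E\times Y$ is compact, this is an equivariant null-homotopy of the composite above, which is a contradiction. \qed

\section{Spaces of complex structures}

\subsection{The spaces and the groups}\label{setup}
Fix a positive integer $c$ divisible by $4$, and an orthogonal complex structure $J_0$ on $\R^c$. We regard $\C^e$ as a real Euclidean space. On it, $I_e$ denotes multiplication by $i$ and $\sigma$ denotes complex conjugation. Orthogonal maps of $\C^e$, such as $\sigma$, are extended by the identity to $\R^c\oplus\C^e$ when they act on that space.

\begin{definition}
\begin{enumerate}[\rm(i)]
\item $Y_e$ is the connected component of $J_0\oplus I_e$ in the space of orthogonal complex structures on $\R^c\oplus\C^e$. It is the closed manifold $\SO(c+2e)/\U(c/2+e)$.
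\item $G_e=\U(e)\rtimes\langle\sigma\rangle$, where $\sigma$ has order $2$, and $\varepsilon:G_e\to\{\pm1\}$ is the homomorphism with kernel $\U(e)$. This group acts on $Y_e$ by
\[
g\cdot J=\varepsilon(g)\,gJg^{-1}.
\]
We write $\tau(J)=-\sigma J\sigma$ for the action of $\sigma$.
\item $Q_e=Y_e/\U(e)$, with the involution induced by $\tau$.
\end{enumerate}
\end{definition}

To see that $\tau$ preserves the component $Y_e$, observe that $-\sigma I_e\sigma=I_e$, so that $\tau(J_0\oplus I_e)=(-J_0)\oplus I_e$. The structures $J_0$ and $-J_0$ define the same orientation of $\R^c$, because $c/2$ is even. The maps $J\mapsto J\oplus I_f$ commute with $\tau$, and they induce equivariant \emph{stabilization maps} $Q_e\to Q_{e+f}$.

\begin{lemma}\label{free}
The involution on $Q_e$ is free.
\end{lemma}

\begin{proof}
Otherwise there are $J\in Y_e$ and $g\in G_e$ with $\varepsilon(g)=-1$ and $gJ=-Jg$. Then $g$ is conjugate to $-g$ as a real linear map of $\R^c\oplus\C^e$, and so its trace is zero. On the other hand $g$ is the identity on $\R^c$, and it anticommutes with $I_e$ on $\C^e$. Its trace is therefore $c$.
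\end{proof}

\subsection{Stabilization of the orbit spaces}
The next lemma is a case of the polar decomposition of a compact symmetric space. We include an elementary proof.

\begin{lemma}\label{simplex}
Let $Z_m$ be the component of $I=I_m$ in the space of orthogonal complex structures on the real vector space $\C^m$. Then $Z_m/\U(m)$ is contractible.
\end{lemma}

\begin{proof}
Let $J\in Z_m$. The operator $-(IJ+JI)/2$ is symmetric, has norm at most $1$, and commutes with $I$ and $J$. Consider its eigenspace for the eigenvalue $\cos\theta$, where $0\le\theta\le\pi$. On this eigenspace $J=I$ if $\theta=0$, and $J=-I$ if $\theta=\pi$. In the remaining cases
\[
J=(\cos\theta)\,I+(\sin\theta)\,K,
\]
where $K$ is an orthogonal complex structure that anticommutes with $I$. The eigenspace is then a quaternionic Hermitian space. Hence it is an orthogonal sum of copies of $\C^2$, on each of which $J$ is unitarily equivalent to
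\[
J(\theta)=(\cos\theta)\,I+(\sin\theta)\,K_0,\qquad K_0(z_1,z_2)=(-\bar z_2,\bar z_1).
\]

Each $J(\theta)$ is joined to $I$ by a path. Since $J$ and $I$ define the same orientation, the eigenspace for $\theta=\pi$ has even complex dimension, and so it is a sum of blocks $J(\pi)$. Thus $J$ is conjugate under $\U(m)$ to $J(\theta_1)\oplus\dots\oplus J(\theta_r)$, where $r=\lfloor m/2\rfloor$, with an additional summand $I_1$ if $m$ is odd. The angles are determined up to order by the spectrum of $-(IJ+JI)/2$. We obtain a continuous bijection from the simplex $\{0\le\theta_1\le\dots\le\theta_r\le\pi\}$ to the Hausdorff space $Z_m/\U(m)$, and such a map is a homeomorphism.
\end{proof}

\begin{proposition}\label{swindle}
Put $f=c/2$.
\begin{enumerate}[\rm(i)]
\item The stabilization map $Q_e\to Q_{e+f}$ is null-homotopic as a map of spaces.
\item For every $N\geq0$ there is an equivariant map $S^N\to Q_{Nf}$, where $S^N$ has the antipodal involution.
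\end{enumerate}
\end{proposition}

\begin{proof}
(i) Identify $(\R^c,J_0)$ isometrically with $(\C^f,I_f)$. The interchange of the two summands of $\R^c\oplus\C^f$ has determinant $1$. Choose a path $\rho_t$ in $\SO(\R^c\oplus\C^f)$ from the identity to this interchange, and extend it by the identity on the middle summand of $\R^c\oplus\C^e\oplus\C^f$. Every $\rho_t$ commutes with $\U(e)$. Therefore
\[
(J,t)\longmapsto\rho_t\,(J\oplus I_f)\,\rho_t^{-1}
\]
descends to a homotopy $Q_e\times[0,1]\to Q_{e+f}$, which starts at the stabilization map.

At $t=1$ its value is $J_0\oplus J'$, where $J'$ is the complex structure $J$ transported to $\C^e\oplus\C^f$. For $J=J_0\oplus I_e$ we have $J'=I_{e+f}$. Since $Y_e$ is connected, $J'$ always lies in $Z_{e+f}$. The end of the homotopy thus factors through $Z_{e+f}/\U(e+f)$, which is contractible by Lemma \ref{simplex}.

(ii) For $N=0$, use any point of $Q_0$ and its image under the involution. Suppose given an equivariant map $S^N\to Q_{Nf}$. By (i), its composite with the stabilization map to $Q_{(N+1)f}$ extends over the upper hemisphere of $S^{N+1}$. Equivariance then determines an extension over the lower hemisphere.
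\end{proof}

\section{Construction of the rings}

We now prove Theorem \ref{main}. The conditions are necessary by Proposition \ref{necessary}, and the field $\C$ realizes the pair $(1,2)$. So let $n\ge2$, and let $c$ be a power of $2$ with $4\le c\le2^{\varphi(n)}$. Since $\varphi(2)=2$ and $\varphi$ increases in steps of at most one, there is an integer $m$ with
\[
2\le m\le n,\qquad c=2^{\varphi(m)}.
\]
Choose matrices $E_1,\dots,E_m$ of size $c$ as in \eqref{HR}. We use the notation of section 5 with $J_0=E_1$.

\vskip .2cm
\noindent{\it Step 1. The algebraic varieties.}
Consider the complexification $(\R^c\oplus\C^e)\otimes_\R\C$, with the complex bilinear extension of the Euclidean form. The scalar of this complexification will be written $\sqrt{-1}$, and its conjugation $v\mapsto\bar v$. The fixed space $V_e$ of the antilinear involution $v\mapsto\sigma\bar v$ is a real quadratic space, and
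\[
V_e\cong(c+e)\one\perp e\langle-1\rangle\cong c\one\perp H(\R^e).
\]
The skew involutions of $V_e\otimes\C$ are the complex skew-symmetric matrices $K$ with $K^2=1$. The real structure defined by $V_e$ acts on them by
\begin{equation}\label{conj}
K\longmapsto\sigma\overline K\sigma .
\end{equation}

These matrices form a Zariski closed set. The complex orthogonal group acts transitively on it, since its points correspond to ordered pairs of complementary totally isotropic subspaces. With its reduced structure it is therefore a smooth affine variety. For $J\in Y_e$ the matrix $\sqrt{-1}\,J$ is a skew involution, and \eqref{conj} sends it to $\sqrt{-1}\,\tau(J)$. Hence the connected component containing $\sqrt{-1}\,Y_e$ is stable under \eqref{conj}. It descends to a smooth, geometrically integral, affine $\R$-variety $\cX_e$, and we have an equivariant map $Y_e\to\cX_e(\C)$.

Put
\begin{equation}\label{ring}
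A_e=\R[\cX_e]\otimes_\R B_n .
\end{equation}
As $n\ge2$, the quadric $\operatorname{Spec}B_n$ is smooth and geometrically integral, and so the same is true of $A_e$. We will show that $c(A_e)=c$ for all $e$, and that $s(A_e)=n$ for all sufficiently large $e$.

\vskip .2cm
\noindent{\it Step 2. The characteristic of the Witt ring.}
The form $V_e\otimes A_e$ has a tautological skew involution. By Lemma \ref{skew}, $c(A_e)$ divides $c$.

The operator $\sqrt{-1}\,I_e$ is fixed by \eqref{conj}, so it is a real skew involution of the summand $H(\R^e)$ of $V_e$. Hence
\[
(x_1E_1+\dots+x_mE_m)\oplus\sqrt{-1}\,I_e
\]
is a skew involution of $V_e\otimes B_m$. At the complex point $x=(\sqrt{-1},0,\dots,0)$ it equals $\sqrt{-1}\,(J_0\oplus I_e)$. Since $B_m$ is geometrically integral, it defines a morphism $\operatorname{Spec}B_m\to\cX_e$. There is also a homomorphism $B_n\to B_m$, which sends $x_j$ to $0$ for $j>m$. Together these give a ring homomorphism $A_e\to B_m$, so that $c(B_m)$ divides $c(A_e)$. By Proposition \ref{generic} in the appendix, $c(B_m)=2^{\varphi(m)}=c$. Therefore $c(A_e)=c$.

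\vskip .2cm
\noindent{\it Step 3. The Euler class on the orbit space.}
Put $e_0=(n-1)c/2$ and $G=G_{e_0}$. Let $G$ act on spheres through $\varepsilon$ and the antipodal map, and set
\[
Y=Y_{e_0}\times S^{n-1}.
\]
The map from $Y/\U(e_0)=Q_{e_0}\times S^{n-1}$ to $Y/G$ is a double covering. Let $L$ be the associated line bundle on $Y/G$. Its pullback to $Y$ is the $G$-bundle $Y\times\R$, where $G$ acts on $\R$ by $\varepsilon$.

By Proposition \ref{swindle}(ii), there is an equivariant map $S^{n-1}\to Q_{e_0}$. Its graph induces a map $\RP^{n-1}\to Y/G$ which pulls $L$ back to the tautological line bundle. Consequently
\[
w_{n-1}\bigl((n-1)L\bigr)=w_1(L)^{n-1}\ne0 .
\]
Apply Theorem \ref{borel} to $\zeta=(n-1)L$. We obtain a finite $2$-subgroup $P\subseteq G$ and a finite free $P$-CW complex $E$ such that
\begin{equation}\label{nomap}
\text{there is no $P$-map }\ E\times Y_{e_0}\times S^{n-1}\longrightarrow S^{n-2}.
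\end{equation}

\vskip .2cm
\noindent{\it Step 4. From the Borel construction to $Y_e$.}
For $e\ge e_0$, let $\mathrm{St}_e$ be the Stiefel manifold of complex linear isometric embeddings $u:\C^{e_0}\to\C^e$. The group $G$ acts on it by
\[
g\cdot u=ug^{-1}\ \text{ if }\varepsilon(g)=1,\qquad g\cdot u=\sigma ug^{-1}\ \text{ if }\varepsilon(g)=-1 .
\]
The manifold $\mathrm{St}_e$ is $2(e-e_0)$-connected, and $E$ is a finite free $P$-complex. Hence for all sufficiently large $e$ there is a $P$-map $E\to\mathrm{St}_e$. We fix such an $e$.

For $u\in\mathrm{St}_e$ and $J\in Y_{e_0}$, let $\Phi(u,J)$ be the complex structure on $\R^c\oplus\C^e$ given by
\[
\Phi(u,J)=\begin{cases}(1\oplus u)\,J\,(1\oplus u)^{-1}&\text{on }\R^c\oplus u(\C^{e_0}),\\ I_e&\text{on the orthogonal complement of }u(\C^{e_0})\text{ in }\C^e.\end{cases}
\]
If $u$ is the standard inclusion, this is the stabilization of $J$. Since $\mathrm{St}_e$ is connected, $\Phi$ takes its values in $Y_e$. The definitions give
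\[
\Phi(g\cdot u,\,g\cdot J)=\Phi(u,J)\ \text{ if }\varepsilon(g)=1,\qquad
\Phi(g\cdot u,\,g\cdot J)=-\sigma\,\Phi(u,J)\,\sigma\ \text{ if }\varepsilon(g)=-1,
\]
where in the second case one uses $-\sigma I_e\sigma=I_e$ on the orthogonal complement. We have thus constructed a $P$-map $E\times Y_{e_0}\to Y_e$, where $P$ acts on $Y_e$ through $\varepsilon$ and $\tau$. It follows from \eqref{nomap} that
\begin{equation}\label{nomap2}
\text{there is no equivariant map }\ Y_e\times S^{n-1}\longrightarrow S^{n-2},
\end{equation}
for the involution $(J,x)\mapsto(\tau J,-x)$ on the source and the antipodal involution on the target.

\vskip .2cm
\noindent{\it Step 5. The level.}
Since $A_e$ is a $B_n$-algebra, $s(A_e)\le n$. For the reverse inequality we use the argument of \cite{DLP}. Suppose that $-1=a_1^2+\dots+a_{n-1}^2$ in $A_e$. The map
\[
Y_e\times S^{n-1}\longrightarrow(\operatorname{Spec}A_e)(\C),\qquad(J,x)\longmapsto(\sqrt{-1}\,J,\ \sqrt{-1}\,x),
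\]
carries the involution of the source to complex conjugation. Write the pullback of $(a_1,\dots,a_{n-1})$ as $\alpha+\sqrt{-1}\,\beta$, where $\alpha$ and $\beta$ take values in $\R^{n-1}$. The $a_j$ are defined over $\R$, and so $\beta$ changes sign under the involution. Moreover $|\alpha|^2-|\beta|^2=-1$, and so $\beta$ is nowhere zero. Thus $\beta/|\beta|$ is an equivariant map to $S^{n-2}$, contrary to \eqref{nomap2}. Therefore $s(A_e)=n$, and Theorem \ref{main} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $c=4$ and $n>k$ in Theorem \ref{main}(ii). A form with a unimodular isotropic vector contains a hyperbolic plane, and hence represents $-1$. For the form $k\one$ this would give $s(A)\le k$.
\end{proof}

\begin{remark}
Take $c=4$. The rings $\R[\cX_e]$ do not depend on $n$, and their Witt rings are killed by $4$. They map to the rings \eqref{ring} for every $n$, so their levels tend to infinity with $e$. The proof gives no rate of growth, because Lemma \ref{survive} does not bound the dimension of the skeleton $E$.
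\end{remark}

\section{Appendix: The generic ring of a given level}

For completeness we compute the characteristic of $W(B_m)$. Closely related computations for projective quadrics are in \cite{KSW} and \cite{Xie}. We use the theorem of Adams \cite[Theorem 7.4]{Ad} that, if $\lambda$ is the tautological line bundle on $\RP^m$, the element $\lambda-1\in KO(\RP^m)$ has order $2^{\varphi(m)}$.

\begin{proposition}\label{generic}
For every $m\geq 1$ one has $c(B_m)=2^{\varphi(m)}$.
\end{proposition}

\begin{proof}
The matrix $\sum x_iE_i$ is a skew involution of $2^{\varphi(m)}\one$ over $B_m$, so that $c(B_m)$ divides $2^{\varphi(m)}$.

Conversely, suppose that $d\one=0$ in $W(B_m)$. By Lemma \ref{skew}, the form $d\one\perp H(B_m^e)$ has a skew involution for some $e$. Evaluate it at the complex points $\sqrt{-1}\,x$, for $x\in S^{m-1}$, and choose coordinates as in Step 1 of section 6. We obtain a continuous family of complex skew-symmetric matrices $K(x)$ with
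\[
K(x)^2=1,\qquad K(-x)=\sigma\overline{K(x)}\sigma ,
\]
where $\sigma$ is the diagonal matrix with $d+e$ entries $1$ and $e$ entries $-1$.

Write $K=R+\sqrt{-1}\,J$, with $R$ and $J$ real and skew-symmetric. The real part of the equation $K^2=1$ reads $J^tJ=1+R^tR$, so that $J(x)$ is invertible. Also $J(-x)=-\sigma J(x)\sigma$. Extend $J$ to $\R^m$ by $J(rx)=rJ(x)$ for $r\geq0$, and put
\[
F(t,x)=t+J(x),\qquad (t,x)\in S^m\subseteq\R\times\R^m .
\]
A real skew-symmetric matrix has no nonzero real eigenvalue. Hence $F(t,x)$ is invertible for $t\ne0$, as well as for $t=0$. Moreover $F(-t,-x)\,\sigma=-\sigma F(t,x)$. Therefore $F$ descends to an isomorphism between the bundles on $\RP^m$ associated to the involutions $\sigma$ and $-\sigma$:
\[
(d+e)\cdot1\ \oplus\ e\lambda\ \cong\ (d+e)\lambda\ \oplus\ e\cdot1 .
\]
Thus $d(\lambda-1)=0$ in $KO(\RP^m)$, and $2^{\varphi(m)}$ divides $d$.
\end{proof}

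\begin{thebibliography}{AHJM}

\bibitem[Ad]{Ad} J. F. Adams, \textit{Vector fields on spheres}, Ann. of Math. (2), \textbf{75}, (1962), 603--632.

\bibitem[AHJM]{AHJM} J. F. Adams, J.-P. Haeberly, S. Jackowski and J. P. May, \textit{A generalization of the Segal conjecture}, Topology, \textbf{27}, (1988), 7--21.

\bibitem[Ba]{Ba} T. Bartsch, \textit{On the existence of Borsuk--Ulam theorems}, Topology, \textbf{31}, (1992), 533--543.

\bibitem[BG]{BG} J. C. Becker and D. H. Gottlieb, \textit{The transfer map and fiber bundles}, Topology, \textbf{14}, (1975), 1--12.

\bibitem[Br]{Br} G. E. Bredon, \textit{Introduction to compact transformation groups}, Academic Press, (1972).

\bibitem[Ca]{Ca} G. Carlsson, \textit{Equivariant stable homotopy and Segal's Burnside ring conjecture}, Ann. of Math. (2), \textbf{120}, (1984), 189--224.

\bibitem[DL]{DL} Z. D. Dai and T. Y. Lam, \textit{Levels in algebra and topology}, Comment. Math. Helv., \textbf{59}, (1984), 376--424.

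\bibitem[DLP]{DLP} Z. D. Dai, T. Y. Lam and C. K. Peng, \textit{Levels in algebra and topology}, Bull. Amer. Math. Soc. (N.S.), \textbf{3}, (1980), 845--848.

\bibitem[GP]{GP} A. V. Geramita and N. J. Pullman, \textit{A theorem of Hurwitz and Radon and orthogonal projective modules}, Proc. Amer. Math. Soc., \textbf{42}, (1974), 51--56.

\bibitem[Il]{Il} S. Illman, \textit{The equivariant triangulation theorem for actions of compact Lie groups}, Math. Ann., \textbf{262}, (1983), 487--501.

\bibitem[KSW]{KSW} M. Karoubi, M. Schlichting and C. Weibel, \textit{The Witt group of real algebraic varieties}, J. Topol., \textbf{9}, (2016), 1257--1302.

\bibitem[LMM]{LMM} L. G. Lewis, J. P. May and J. McClure, \textit{Ordinary $RO(G)$-graded cohomology}, Bull. Amer. Math. Soc. (N.S.), \textbf{4}, (1981), 208--212.

\bibitem[Ma]{Ma} L. Mah\'e, \textit{Level and Pythagoras number of some geometric rings}, Math. Z., \textbf{204}, (1990), 615--629.

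\bibitem[Ol76]{Ol76} R. Oliver, \textit{A proof of the Conner conjecture}, Ann. of Math. (2), \textbf{103}, (1976), 637--644.

\bibitem[Ol82]{Ol82} R. Oliver, \textit{A transfer homomorphism for compact Lie group actions}, Math. Ann., \textbf{260}, (1982), 351--374.

\bibitem[Pf65]{Pf65} A. Pfister, \textit{Zur Darstellung von $-1$ als Summe von Quadraten in einem K\"orper}, J. London Math. Soc., \textbf{40}, (1965), 159--165.

\bibitem[Pf66]{Pf66} A. Pfister, \textit{Quadratische Formen in beliebigen K\"orpern}, Invent. Math., \textbf{1}, (1966), 116--132.

\bibitem[PS]{PS} A. Pfister and S. Stolz, \textit{On the level of projective spaces}, Comment. Math. Helv., \textbf{62}, (1987), 286--291.

\bibitem[St]{St} S. Stolz, \textit{The level of real projective spaces}, Comment. Math. Helv., \textbf{64}, (1989), 661--674.

\bibitem[Xie]{Xie} H. Xie, \textit{Witt groups of smooth projective quadrics}, Adv. Math., \textbf{346}, (2019), 70--123.

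\end{thebibliography}
\end{document}
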